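\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\C{{\mathbb C}}
\def\M{{\mathcal M}}
\def\Ll{{\mathcal L}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\per}{per}

\begin{document}
\title[Wavelet frames and multiresolution analyses]{Wavelet frames, an
Adamyan--Arov--Krein theorem, and generalized multiresolution analyses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of the Adamyan--Arov--Krein theorem for shift-invariant
spaces and an expansive integer dilation $A$, and use it to attach
multiresolution structures to arbitrary wavelet frames. A Bessel wavelet system
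with $L$ generators is a frame if and only if its nonnegative dilates satisfy a
lower frame inequality on the orthogonal complement of the core subspace of a
generalized multiresolution analysis. The loss in the frame bound is arbitrarily
small, and the multiplicity function can be taken to have integral at most
$L/(|\det A|-1)$. This value is forced exactly for Riesz bases. We also show that
every nearly Parseval wavelet frame is close to a Parseval wavelet having $L+1$
additional small generators. The constants are absolute, and no smoothness or
decay is assumed.
\end{abstract}

\maketitle

\section{Introduction}

The usual link between a wavelet system and a multiresolution structure is the
closed span of its negative dilates. For an orthonormal wavelet this is the core
subspace of a generalized multiresolution analysis (GMRA) with integrable
multiplicity function \cite{BMM}, and the wavelet can then be studied through
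filters. For frames the link breaks. Bownik and Rzeszotnik \cite{BR05} found
wavelet frames, as nearly tight as one wishes, whose negative dilates span the
whole space; see also \cite{Bow08}. The positive results of \cite{BR05},
\cite{Bow} and \cite{Han}, and the approach of Baggett, Furst, Merrill and Packer
\cite{BFMP} through pure isometries, take effect when a space generated by the
negative dilates is already known to have finite multiplicity.

We show here that every wavelet frame is nevertheless governed by a GMRA with
integrable multiplicity function, once the core subspace is sought among the
subspaces on whose complement the \emph{nonnegative} dilates are bounded below.
The main tool is an invariant subspace theorem (Theorem \ref{aak} in Section
\ref{operators}), of which we give two applications. The first (Theorem
\ref{frames}) characterizes wavelet frames, their lower bounds, and the Riesz
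bases among them in terms of GMRAs. The second (Theorem \ref{stability}) says
that a wavelet frame with bounds $1-\varepsilon$ and $1$ becomes a Parseval frame
when its generators are moved by at most $7\sqrt\varepsilon$ and a fixed number
of small generators is added.

We work in the following setting. Let $A$ be a $d\times d$ integer matrix whose
eigenvalues have modulus greater than $1$, and put $B=A^t$ and $N=|\det A|$. On
$L^2(\R^d)$ let $\pi_\gamma f=f(\cdot-\gamma)$ for $\gamma\in\Z^d$, and let
$\delta f=\sqrt N f(A\,\cdot)$, so that $\pi_\gamma\delta=\delta\pi_{A\gamma}$. A
closed subspace $V$ is {\bf shift-invariant} if it is invariant under $\pi$, and
{\bf refinable} if in addition $V\subseteq\delta V$. A {\bf GMRA} is a sequence
$V_j=\delta^jV_0$ with $V_0$ refinable, $\cup V_j$ dense and $\cap V_j=\{0\}$. We
write $P_V$ for the projection onto $V$ and $X[f]$ for $\langle Xf\mid f\rangle$,
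and we say that $X\le c$ {\bf on} a subspace if $X[f]\le c\|f\|^2$ for all $f$ in
it.

Let $\M$ be the commutant of $\pi$. The map
$f\mapsto(\hat f(\omega+k))_{k\in\Z^d}$ identifies $L^2(\R^d)$ with
$L^2(\T^d,\ell^2(\Z^d))$, and it identifies $\M$ with the algebra of bounded
measurable operator fields $X(\omega)$; see \cite{Bow00}. The trace
$\tau(X)=\int\operatorname{tr}X(\omega)\,d\omega$ gives the norms
$\|X\|_1=\tau(|X|)$ and $\|X\|_2=\tau(X^*X)^{1/2}$. A shift-invariant space $V$
has fibers $V(\omega)$ and {\bf multiplicity function}
$m_V(\omega)=\dim V(\omega)$, and we put $\dim V=\int m_V=\tau(P_V)$.

For self-adjoint $X\in\M$, let $n_X(\omega)$ be the rank of the spectral
projection of $X(\omega)$ for $(0,\infty)$. Equivalently, it is the supremum of
the dimensions of subspaces on which $X(\omega)$ is positive definite. Put
$\nu(X)=\int n_X$ and $\nu(X|V)=\nu(P_VXP_V)$. The function $n_X$ is increasing
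and subadditive in $X$, and it does not increase under compression. Moreover,
for shift-invariant $V$ and $\eta>0$,
\begin{equation}\label{index}
\nu(X)\le\dim V+\nu(X|V^\perp),\qquad \nu(X-\eta)\le\|X\|_1/\eta .
\end{equation}
Put $\beta(X)=\delta X\delta^{-1}$. If $X\in\M$, then $\beta(X)\in\M$, and
$\beta(X)(\omega)$ is unitarily equivalent to the direct sum of the operators
$X(\omega')$ over the $N$ points $\omega'\in\T^d$ with $B\omega'=\omega$. Writing
$\Ll g(\omega)=\sum_{B\omega'=\omega}g(\omega')$, we therefore have
\begin{equation}\label{scaling}
n_{\beta(X)}=\Ll n_X,\qquad m_{\delta V}=\Ll m_V,\qquad \int\Ll g=N\int g .
\end{equation}

\begin{definition}
A self-adjoint operator $K\in\M$ is called {\bf refinable} if $K\le\beta(K)$.
\end{definition}

A shift-invariant space $V$ is refinable exactly when $P_V$ is. Real scalars are
refinable, as are sums and positive multiples of refinable operators.

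The classical model for this notion is $K=H^*H-s^2$, where $H$ is a Hankel
operator on the Hardy space and the unilateral shift plays the part of $\delta$.
If this $K$ has exactly $n$ positive eigenvalues, the theorem of Adamyan, Arov
and Krein \cite{AAK} provides an invariant subspace of the shift, of codimension
$n$, on which $K\le0$. Treil and Volberg \cite{TV} obtained this from the fixed
point theorem of Iokhvidov and Ky Fan for indefinite inner products. We adopt
their point of view, but their argument is not available to us. It depends on
compactness, and a nonzero projection of finite trace in $\M$ is never compact.

Section \ref{operators} proves the corresponding theorem for refinable operators.
Sections \ref{framesection} and \ref{stabilitysection} apply it, and the
construction behind it, to wavelet frames.

\section{Refinable operators and refinable subspaces}\label{operators}

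Since $B$ is expansive, there are arbitrarily small ellipsoids $\Omega$ centered
at $0$ with $\Omega\subseteq B\Omega$. Fix one, and let $P_j\in\M$ be the
projection onto the functions whose Fourier transforms vanish off $B^j\Omega$.
Then $\beta(P_j)=P_{j+1}$, $\tau(P_j)=N^j|\Omega|$ and $P_j\uparrow I$. Put
\[
U=\ran P_0,\qquad E=U^\perp,\qquad S=\delta|_E .
\]
The operator $S$ is a pure isometry of $E$, with $I_E-SS^*=P_1-P_0$. If
$V'\subseteq E$ is shift-invariant, then $U\oplus V'$ is refinable if and only if
$S^*V'\subseteq V'$. For $0<q<1$ we shall use the injective Fourier multiplier
$W_q=P_0+\sum_{j\ge1}q^j(P_j-P_{j-1})$, which satisfies
\begin{equation}\label{damping}
S^*W_q=qW_qS^*\quad\text{on }E.
\end{equation}

We begin with invertible operators, for which the subspace we want can be written
down.

\begin{prop}\label{invertible}
Let $K$ be an invertible self-adjoint operator on $E$ that commutes with $\pi$
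and satisfies $K[Sf]\le K[f]$ for all $f\in E$. Then there is a refinable space
$V\supseteq U$ such that $m_{V\ominus U}\le n_K$ and $K\le0$ on $V^\perp$.
\end{prop}

\begin{proof}
Put $F=K^{-1}$ and $G=F-SFS^*$. Then $G$ commutes with $\pi$, so its spectral
subspace $\mathcal Z$ for $(-\infty,0)$ is shift-invariant. Let
$\mathcal N\subseteq E$ be the closed span of the spaces $S^j\mathcal Z$,
$j\ge0$, and let $V$ be its orthogonal complement in $L^2(\R^d)$. Then $V$ is
refinable and contains $U$.

Let $y\in\mathcal Z$ and $h\in E$, and write $h=FS^*y+h'$. Then $Gy+Sh=Fy+Sh'$,
and
\begin{align*}
K[Gy+Sh]&=F[y]+2\operatorname{Re}\langle y\mid Sh'\rangle+K[Sh'],\\
K[h]&=F[S^*y]+2\operatorname{Re}\langle S^*y\mid h'\rangle+K[h'].
\end{align*}
The difference is $G[y]+K[Sh']-K[h']\le0$. As $G\mathcal Z$ is dense in
$\mathcal Z$, we get $K[z+Sh]\le K[h]$ for all $z\in\mathcal Z$ and $h\in E$. By
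induction $K[z_0+Sz_1+\dots+S^kz_k]\le0$ for $z_0,\dots,z_k\in\mathcal Z$. Thus
$K\le0$ on $\mathcal N$.

If $v\in V\ominus U$, then $S^{*j}v\perp\mathcal Z$ for every $j\ge0$, so
$G[S^{*j}v]\ge0$. This says that the sequence $F[S^{*j}v]$ is nonincreasing. Its
limit is $0$, because $S$ is pure, and hence $F[v]\ge0$. Since $F$ is negative
definite on the negative spectral subspace of $K$, the positive spectral
projection of $K$ is injective on $V\ominus U$. That projection commutes with
$\pi$, so $m_{V\ominus U}\le n_K$.
\end{proof}

To make a general refinable operator invertible we will alter it drastically at
high frequencies. The next proposition shows that the alteration can be undone,
apart from a small error in norm and a small error in dimension. The averaging
of cutoffs in its proof is borrowed from the construction of quasicentral
approximate units \cite{Arv}.

\begin{prop}\label{approximate}
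Let $K$ be refinable with $\nu(K)<\infty$, and let $\eta,\kappa>0$. Then there is
a refinable space $V\supseteq U$ such that $m_{V\ominus U}\le n_K$ and
$\nu(K-\eta\,|V^\perp)<\kappa$.
\end{prop}

\begin{proof}
We may assume that $\|K\|\le1$ and $\eta\le1$, and it is enough to reach the
conclusion with $5\eta$ in place of $\eta$. Put $C=6+36/\eta$. We first show
that for each integer $R\ge1$ there is a refinable $V\supseteq U$ with
$m_{V\ominus U}\le n_K$ and
\begin{equation}\label{lowfrequency}
P_rKP_r\le3\eta+CP_rP_VP_r\qquad\text{for all }r\le R .
\end{equation}

Let $e=\eta/(R+1)$ and
\[
K_R=K-3(I-P_R)-e\sum_{j=0}^R(I-P_j).
\]
Then $\beta(K_R)-K_R\ge e(P_{R+1}-P_0)$. Evaluating at $\delta f$ gives
\begin{equation}\label{strict}
K_R[f]-K_R[Sf]\ge e\|(P_R-P_0)f\|^2\qquad(f\in E).
\end{equation}
Write the compression of $K_R$ to $E$ as a block matrix with respect to
$\ran(P_R-P_0)\oplus\ran(I-P_R)$. The lower right block is at most $-2$, so it
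has a Schur complement $T$, acting on $\ran(P_R-P_0)$. Let
$D=-e\chi_{(-\infty,e/2]}(T)$ on that space, and let $D=0$ on its complement.
The spectrum of $T+D$ misses $(-e/2,e/2)$, so the compression $K'$ of $K_R+D$ to
$E$ is invertible. Since $-e(P_R-P_0)\le D\le0$, inequality \eqref{strict} gives
$K'[Sf]\le K'[f]$. Also
\[
K-3(I-P_R)-2\eta\le K'\le K\quad\text{on }E.
\]
Proposition \ref{invertible} now gives a refinable $V\supseteq U$ with
$m_{V\ominus U}\le n_K$, such that $X=K-3(I-P_R)-2\eta$ satisfies $X\le0$ on
$V^\perp$. As $\|X\|\le6$, we have
\[
X[f]\le6\|P_Vf\|^2+12\|P_Vf\|\,\|f\|\le\eta\|f\|^2+C\|P_Vf\|^2
\]
for every $f$. Compressing by $P_r$ proves \eqref{lowfrequency}.

Next we choose $R$. Let $0<\rho<1$ and put $\Delta=\nu(K)+|\Omega|$, which bounds
$\dim V$ whatever the value of $R$. The positive part $K_+$ of $K$ and the
projections $P_r$ have finite trace. We can therefore choose successively
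$r_0,q_0,r_1,q_1,\dots$, with integers $1\le r_0<r_1<\cdots$ and $0<q_i<1$, so
that the projections $Q_i=P_{r_i}$ satisfy
\begin{gather*}
\tau((I-Q_0)K_+)\le\rho,\qquad\|(I-Q_{i+1})KQ_i\|_1\le\rho,\\
q_i^{r_i}\ge1-\rho,\qquad q_i^{r_{i+1}}\le\rho .
\end{gather*}
Take integers $p\ge2/\eta$ and $M\ge\Delta/\rho^2$, and let $V$ be the space
found above for $R=r_{Mp}$. For at least one $k\in\{0,p,\dots,(M-1)p\}$ we have
\[
\|(Q_{k+p}-Q_k)P_V\|_2^2=\tau((Q_{k+p}-Q_k)P_V)\le\Delta/M\le\rho^2 .
\]
Put $W=W_{q_k}$, and let $k<i\le k+p$. The multiplier $Q_i-W$ has modulus at most
$\rho+(Q_{k+p}-Q_k)$, so $\|(Q_i-W)P_V\|_2\le(\sqrt\Delta+1)\rho$. Consequently
\begin{equation}\label{replace}
\|Q_iP_VQ_i-WP_VW\|_1\le2\sqrt\Delta(\sqrt\Delta+1)\rho .
\end{equation}

Split $K$ into four blocks by means of $Q_i$. The block $Q_iKQ_i$ is controlled
by \eqref{lowfrequency} and \eqref{replace}. The block $(I-Q_i)K(I-Q_i)$ is at
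most $(I-Q_i)K_+(I-Q_i)$, which has trace at most $\rho$. The block
$(I-Q_i)KQ_i$ differs from
\[
G_i=(Q_{i+1}-Q_i)K(Q_i-Q_{i-1})
\]
by $(I-Q_{i+1})KQ_i+(Q_{i+1}-Q_i)KQ_{i-1}$, which has trace norm at most $2\rho$.
Hence
\[
K\le3\eta+CWP_VW+G_i+G_i^*+Z_i ,
\]
where $Z_i\in\M$ is self-adjoint, $\|Z_i\|_1\le c\rho$, and
$c=5+2C\sqrt\Delta(\sqrt\Delta+1)$. The contractions $G_i$ have mutually
orthogonal initial spaces and mutually orthogonal ranges, so their sum is a
contraction. Averaging over the $p$ values of $i$, we obtain
\begin{equation}\label{global}
K\le4\eta+CWP_VW+Z,\qquad\|Z\|_1\le c\rho .
\end{equation}

Let $\widetilde V=\overline{WV}=U\oplus\overline{W(V\ominus U)}$. This space is
refinable by \eqref{damping}, and $m_{\widetilde V\ominus U}\le n_K$. The
operator $WP_VW$ vanishes on $\widetilde V^\perp$, so \eqref{global} and
\eqref{index} give
\[
\nu(K-5\eta\,|\widetilde V^\perp)\le\nu(Z-\eta)\le c\rho/\eta .
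\]
Since $c$ does not depend on $\rho$, this is less than $\kappa$ when $\rho$ is
small.
\end{proof}

We can now remove the error in dimension. Adding a large multiple of $P_V$ to $K$
forces the next approximate solution to stay near $V$, and this takes the place
of compactness.

\begin{theorem}\label{aak}
Let $K$ be a refinable operator with $\nu(K)<\infty$, and let $\eta>0$. Then
there is a refinable subspace $V$ such that
\[
K\le\eta\ \text{ on }V^\perp\qquad\text{and}\qquad\dim V\le\nu(K)+\eta .
\]
\end{theorem}

\begin{proof}
For $i\ge1$ put $\kappa_i=4^{-i}\eta$ and $\eta_i=(1-2^{-i})\eta$. We construct
refinable spaces $V^i$, with projections $\Pi_i$, such that
\begin{equation}\label{inductive}
\nu(K-\eta_i\,|(V^i)^\perp)\le\kappa_i .
\end{equation}
Proposition \ref{approximate}, used with $|\Omega|\le\kappa_1$, gives $V^1$ with
$\dim V^1\le\nu(K)+\kappa_1$.

Given $V^i$ of finite dimension, choose $C_i>0$ with
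$(\eta+\|K\|)\dim V^i\le C_i\kappa_i$. The operator $K_i=K-\eta_i+C_i\Pi_i$ is
refinable, and $\nu(K_i)\le\dim V^i+\kappa_i$ by \eqref{index} and
\eqref{inductive}. Apply Proposition \ref{approximate} to $K_i$, with
$\eta_{i+1}-\eta_i$ and $\kappa_{i+1}$ as the two tolerances and with an
ellipsoid of measure at most $\kappa_i$. We obtain a refinable $V^{i+1}$ with
\begin{equation}\label{growth}
\dim V^{i+1}\le\dim V^i+2\kappa_i ,
\end{equation}
and a shift-invariant space $F_{i+1}\subseteq(V^{i+1})^\perp$ such that
\[
\dim\big((V^{i+1})^\perp\ominus F_{i+1}\big)\le\kappa_{i+1},\qquad
K+C_i\Pi_i\le\eta_{i+1}\ \text{ on }F_{i+1}.
\]
In particular \eqref{inductive} holds for $i+1$. We also have
$\|\Pi_iP_{F_{i+1}}\|^2\le(\eta+\|K\|)/C_i$, so that
$\tau(\Pi_iP_{F_{i+1}}\Pi_i)\le\kappa_i$ and
$\tau(\Pi_i(I-\Pi_{i+1}))\le2\kappa_i$. Therefore
\[
\|\Pi_{i+1}-\Pi_i\|_2^2=\tau(\Pi_{i+1})-\tau(\Pi_i)+2\tau(\Pi_i(I-\Pi_{i+1}))
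\le6\kappa_i .
\]

Since $\sum\sqrt{\kappa_i}<\infty$, the projections $\Pi_i(\omega)$ converge in
Hilbert--Schmidt norm for almost every $\omega$. Hence $\Pi_i$ converges strongly
to a projection $P_V\in\M$. The inequalities $\Pi_i\le\beta(\Pi_i)$ pass to the
limit, so $V$ is refinable, and \eqref{growth} gives
$\dim V\le\nu(K)+\eta/4+2\eta/3$. Finally, $\sum\kappa_i<\infty$ implies that
$P_{F_i}\to I-P_V$ strongly, and $P_{F_i}(K-\eta)P_{F_i}\le0$ for all $i\ge2$.
Thus $K\le\eta$ on $V^\perp$.
\end{proof}

\begin{remark}
By \eqref{index}, any shift-invariant $V$ with $K\le\eta$ on $V^\perp$ has
$\dim V\ge\nu(K-\eta)$, and $\nu(K-\eta)\uparrow\nu(K)$ as $\eta\downarrow0$. So
the constant $\nu(K)$ is optimal, and in the limit it costs nothing to ask that
$V$ be refinable.
\end{remark}

\section{Wavelet frames and multiresolution analyses}\label{framesection}

Let $\Psi=\{\psi_1,\dots,\psi_L\}\subset L^2(\R^d)$, and write
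$\psi_{j,\gamma,l}=\delta^j\pi_\gamma\psi_l$. We call $\Psi$ a {\bf frame
wavelet} with bounds $0<a\le b$ if
\[
a\|f\|^2\le\sum_{j\in\Z}\sum_{\gamma,l}|\langle f\mid\psi_{j,\gamma,l}\rangle|^2
\le b\|f\|^2\qquad(f\in L^2(\R^d)).
\]
It is a {\bf Parseval wavelet} if this holds with $a=b=1$, a {\bf Riesz wavelet}
if the system is a Riesz basis, and {\bf Bessel} if the upper inequality holds.
For Bessel $\Psi$, let $\Psi(\omega):\C^L\to\ell^2(\Z^d)$ be the operator whose
columns are the fibers of the $\psi_l$. The frame operator of
$\{\pi_\gamma\psi_l\}$ is the element $T$ of $\M$ with
$T(\omega)=\Psi(\omega)\Psi(\omega)^*$, and the frame operator of the nonnegative
dilates is
\[
\Lambda=\sum_{j\ge0}\beta^j(T)\in\M .
\]
We have $\Lambda=T+\beta(\Lambda)$, and $\beta^j(\Lambda)\to0$ strongly as
$j\to\infty$. In particular $t-\Lambda$ is refinable for every real $t$. To apply
Theorem \ref{aak} we must know that $\nu(t-\Lambda)$ is finite.

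\begin{prop}\label{finite}
Let $\Psi$ be a frame wavelet with lower bound $a$, let $t<a$, and put
$n=n_{t-\Lambda}$. Then
\[
n\le\Ll n\le n+L\quad\text{a.e.},\qquad\text{and}\qquad\int n\le\frac L{N-1}.
\]
\end{prop}

\begin{proof}
The quasi-affine system consists of the functions $\psi_{j,\gamma,l}$ for $j\ge0$
and the functions $N^{j/2}\pi_\gamma\delta^j\psi_l$ for $j<0$. By a theorem of
Ron and Shen \cite{RS}, proved without decay assumptions by Chui, Shi and
St\"ockler \cite{CSS}, it is a frame with the same bounds as the wavelet system.
Its frame operator is $\Lambda+Z$, where $0\le Z\in\M$ and
$\tau(Z)=\sum_{j<0}N^j\sum_l\|\psi_l\|^2<\infty$. Thus
$t-\Lambda\le Z-(a-t)$, and $\int n<\infty$ by \eqref{index}. Since
$\beta(t-\Lambda)=t-\Lambda+T$ and $T(\omega)\ge0$ has rank at most $L$, the
pointwise inequalities follow from \eqref{scaling}. Integrating the second of
them gives $(N-1)\int n\le L$.
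\end{proof}

We next identify the case of equality. For earlier work on the multiresolution
structure of Riesz wavelets, which covers much of the easy direction, see
\cite{KKL} and \cite{Bow03}.

\begin{prop}\label{riesz}
Let $\Psi$ be a frame wavelet with lower bound $a$, and let $0<t<a$. Then
$\nu(t-\Lambda)=L/(N-1)$ if and only if $\Psi$ is a Riesz wavelet. In that case
$V=\ker\Lambda$ is refinable, $\dim V=L/(N-1)$, and $\Lambda\ge a$ on $V^\perp$.
\end{prop}

\begin{proof}
Let $\Phi$ be the synthesis operator of $\{\psi_{j,\gamma,l}:j\ge0\}$, so that
$\Lambda=\Phi\Phi^*$, and let $G=\Phi^*\Phi$.

If $\Psi$ is a Riesz wavelet, then $G\ge a$. So $\Lambda\ge a$ on $V^\perp$, and
$m_V=n_{t-\Lambda}$, which is integrable. The space $\delta V=\ker\beta(\Lambda)$
contains $V$. The projections of the functions $\pi_\gamma\psi_l$ onto
$\delta V\ominus V=V^\perp\ominus\delta V^\perp$ form a Riesz basis for that
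space. Hence $\Ll m_V=m_V+L$, and $\dim V=L/(N-1)$.

Conversely, suppose that $\nu(t-\Lambda)=L/(N-1)$. By Proposition \ref{finite},
the nondecreasing function $\nu(s-\Lambda)=\tau(\chi_{[0,s)}(\Lambda))$ is
constant for $t\le s<a$, so $\Lambda$ has no spectrum in $(t,a)$. Fix $s$ in that
interval. Then $K=s-\Lambda$ and $G-s$ are invertible, and comparison of
integrals shows that $n_{K+T}=n_K+L$ a.e. In each fiber, the operator
$\left(\begin{smallmatrix}K&\Psi\\ \Psi^*&-I\end{smallmatrix}\right)$ is
congruent both to $(K+T)\oplus(-I)$ and to $K\oplus(-I-\Psi^*K^{-1}\Psi)$.
Therefore the $L\times L$ matrix $-I-\Psi^*K^{-1}\Psi$ is positive definite
almost everywhere. Put
\[
Y=(G-s)^{-1}=s^{-1}(-I-\Phi^*K^{-1}\Phi).
\]
We have just shown that the compression $Y_{00}$ of $Y$ to the level $j=0$ is
positive.

Let $J$ be the isometry of the coefficient space that raises $j$ by one. Then
$J^*(G-s)J=G-s$, so the compression of $G-s$ to $\ran J$ is invertible. The
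formula for the inverse of a block matrix gives $Y=JYJ^*+CY_{00}C^*$ for a
bounded operator $C$. Hence $Y\ge J^kYJ^{*k}$ for all $k$. Since $J$ is a pure
isometry, it follows that $Y\ge0$, that is, $G\ge s$. Any finite part of the
wavelet system is carried into the levels $j\ge0$ by a power of $\delta$. So the
whole system has lower Riesz bound $s$, and it is a Riesz basis.
\end{proof}

We shall use the following result of Bownik \cite[Theorem 1.1]{Bow}, which
extends a theorem of Bownik and Rzeszotnik. It is proved by means of Ruelle
operators in \cite{BFMP}.
\begin{equation}\label{trivial}
\text{\it If $V$ is refinable and $m_V\not\equiv\infty$, then
$\textstyle\bigcap_j\delta^jV=\{0\}$.}
\end{equation}

\begin{theorem}\label{frames}
Let $\Psi=\{\psi_1,\dots,\psi_L\}$ be Bessel, and let $a>0$. The following are
equivalent.
\begin{enumerate}
\item $\Psi$ is a frame wavelet with lower bound $a$.
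\item For every $t\in(0,a)$ there is a GMRA $\{V_j\}$ such that
\begin{equation}\label{lower}
\sum_{j\ge0}\sum_{\gamma,l}|\langle f\mid\psi_{j,\gamma,l}\rangle|^2\ge t\|f\|^2
\qquad\text{for all }f\perp V_0 .
\end{equation}
\end{enumerate}
When these conditions hold, the GMRA can be chosen so that
\[
\int_{\T^d}m_{V_0}(\omega)\,d\omega\le\frac L{N-1}.
\]
For each $t$, it can be chosen so that this inequality is strict if and only if
$\Psi$ is not a Riesz wavelet.
\end{theorem}

\begin{proof}
Assume (2). Dilating \eqref{lower} shows that the lower frame inequality holds,
with constant $t$, for every $f$ in $\bigcup_jV_j^\perp$. This set is dense
because $\cap V_j=\{0\}$, and the frame operator is bounded. Letting
$t\uparrow a$ gives (1).

Assume (1), and let $t<s<a$. If $\Psi$ is not a Riesz wavelet, then
$\nu(s-\Lambda)<L/(N-1)$ by Propositions \ref{finite} and \ref{riesz}. Apply
Theorem \ref{aak} to $s-\Lambda$ with a sufficiently small $\eta\le s-t$. We get
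a refinable $V_0$ with $\dim V_0<L/(N-1)$ and $\Lambda\ge t$ on $V_0^\perp$,
which is \eqref{lower}. If $\Psi$ is a Riesz wavelet, take $V_0=\ker\Lambda$. In
this case \eqref{index} and Proposition \ref{riesz} show that every
shift-invariant $V_0$ satisfying \eqref{lower} has
$\dim V_0\ge\nu(t-\Lambda)=L/(N-1)$.

It remains to see that the spaces $V_j=\delta^jV_0$ form a GMRA. Their
intersection is trivial by \eqref{trivial}. If $f$ is orthogonal to all of them,
then $t\|f\|^2\le\beta^j(\Lambda)[f]$ for every $j$. The right side tends to $0$
as $j\to\infty$, so $f=0$.
\end{proof}

The core subspace in Theorem \ref{frames} both approximates the negative dilates
and can replace them.

\begin{cor}\label{replacement}
Let $\Psi$ be a frame wavelet with bounds $a$ and $b$, and let $0<t<a$. There is
a GMRA $\{V_j\}$ with $\dim V_0\le L/(N-1)$ having the following properties.
\begin{enumerate}
\item For every square summable sequence $c$,
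\[
\operatorname{dist}\Big(\sum_{j<0}\sum_{\gamma,l}c_{j,\gamma,l}
\psi_{j,\gamma,l},\,V_0\Big)\le\sqrt{b-t}\,\|c\| .
\]
\item If $\{\pi_\gamma\phi_i\}$ is a Parseval frame for $V_0$, then for every
$k\in\Z$ the system
$\{\delta^k\pi_\gamma\phi_i\}\cup\{\psi_{j,\gamma,l}:j\ge k\}$ is a frame for
$L^2(\R^d)$, with bounds independent of $k$.
\end{enumerate}
\end{cor}

\begin{proof}
Take the GMRA of Theorem \ref{frames}. For $f\perp V_0$ the negative dilates
contribute at most $(b-t)\|f\|^2$ to the frame sum, and (1) is the adjoint form
of this statement. For (2) we may take $k=0$. The frame operator is then
$P_{V_0}+\Lambda$, and it is bounded below because
\[
\sqrt t\,\|f-P_{V_0}f\|\le\|\Lambda^{1/2}f\|+\sqrt b\,\|P_{V_0}f\| .\qedhere
\]
\end{proof}

\begin{example}
The frame wavelets of \cite{BR05} have bounds $1$ and $1+\varepsilon$, and their
negative dilates span $L^2(\R)$. By Corollary \ref{replacement} there is
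nonetheless a GMRA with $\int m_{V_0}\le1$ such that every combination of
negative dilates with $\|c\|\le1$ lies within $\sqrt{2\varepsilon}$ of $V_0$. The
rest of $L^2(\R)$ is reached only with large coefficients.
\end{example}

\begin{example}
The Mexican hat function $\psi(x)=(1-x^2)e^{-x^2/2}$ is a frame wavelet for
dilation by $2$ \cite[Section 3.3]{Da}, so Theorem \ref{frames} applies to it. The
fibers of its dilates $\delta^j\psi$ decay at different Gaussian rates, and so
they are linearly independent. Hence any refinable space containing a dilate of
$\psi$ has infinite multiplicity almost everywhere. Thus the GMRA of integrable
multiplicity in Theorem \ref{frames} cannot in general be required to satisfy
$\Psi\subset V_j$ for some $j$.
\end{example}

\begin{remark}
If $\Psi$ is a Parseval wavelet, then $I-\Lambda$ is the frame operator of the
negative dilates. Letting $t\uparrow1$ in Proposition \ref{finite} shows that
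their closed span has dimension at most $L/(N-1)$, and by \eqref{trivial} its
dilates have trivial intersection. This is the affirmative answer to Baggett's
problem \cite[Problem 2.5]{BRopen}, which has been announced by Dai \cite{Dai}.
We do not claim it as a new result, and it makes no use of Section
\ref{operators}.
\end{remark}

\section{Nearly tight frames and Parseval wavelets}\label{stabilitysection}

A nearly Parseval frame in a Hilbert space is close to a Parseval frame, as one
sees by applying the inverse square root of the frame operator. This procedure is
of no use for wavelets, because the frame operator need not commute with
translations. Indeed a wavelet frame may have no dual with wavelet structure,
which is the reason for the study of approximate duals in \cite{BCH}. In this
section we correct a nearly Parseval wavelet frame by means of a refinable space
instead.

The number of generators produced by the correction is governed by
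$\Ll m_V-m_V$. We therefore need a version of Proposition \ref{approximate} with
a pointwise lower bound on $m_V$. We use the notation $\Omega$, $U$, $E$, $S$,
$P_j$ and $W_q$ of Section \ref{operators}. The first step of the proof adapts
the construction of scaling sets in \cite{BRS}.

\begin{prop}\label{pointwise}
Let $K$ be refinable with $\nu(K)<\infty$, and let $\eta,\kappa>0$. Then there is
a refinable space $V\supseteq U$ with $n_K\le m_V\le n_K+m_U$ a.e., such that
$K(\omega)\le\eta$ on $V(\omega)^\perp$ for all $\omega$ outside a set of measure
less than $\kappa$.
\end{prop}

\begin{proof}
Put $n=n_K$. We first find a refinable space $V^1\supseteq U$ with
$m_{V^1\ominus U}\le n\le m_{V^1}$. For $\Sigma\subseteq\R^d$ write
$\per\Sigma=\sum_k\chi_\Sigma(\cdot+k)$. Let $\Sigma_0=\Omega$, and choose
measurable sets $\Sigma_{j+1}\subseteq B\Sigma_j\setminus\Omega$ inductively so
that
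\[
\sum_{i=1}^{j+1}\per\Sigma_i
=\min\Big(n,\ \sum_{i=0}^j\per(B\Sigma_i\setminus\Omega)\Big).
\]
These sets are disjoint, since
$\Sigma_j\subseteq B^j\Omega\setminus B^{j-1}\Omega$ for $j\ge1$. Their union
$\Sigma$ satisfies $\Sigma\subseteq B\Sigma$. Hence the space $V^1$ of functions
whose Fourier transforms vanish off $\Sigma$ is refinable, and
$m_{V^1\ominus U}\le n$. Its multiplicity function $p=\per\Sigma$ satisfies
\[
p=m_U+\min(n,\Ll p-m_U)\ge\min(n,\Ll p).
\]
Let $n_j=n_{P_jKP_j}$. Then $n_0\le m_U\le p$. From
$P_{j+1}KP_{j+1}\le\beta(P_jKP_j)$ we get $n_{j+1}\le\min(n,\Ll n_j)$, so
$n_j\le p$ for all $j$ by induction. Since $P_j\uparrow I$, we have
$n_j\uparrow n$, and thus $n\le p$.

Let $V^0$ be given by Proposition \ref{approximate}, with tolerances $\eta/2$ and
$\kappa/2$. Then $K(\omega)\le\eta/2$ on $V^0(\omega)^\perp$ outside a set of
measure less than $\kappa/2$. We will join damped copies of $V^0$ and $V^1$ by an
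analytic family of refinable spaces.

Let $\mathcal K$ be a shift-invariant space with multiplicity function $n$. For
$i=0,1$ choose an isometry $J_i:V^i\ominus U\to\mathcal K$ commuting with $\pi$.
Fix $0<q<1$, and define operators on $\mathcal K$ by
\[
X_i=W_qJ_i^*,\qquad R_i=qJ_iS^*J_i^*,\qquad C_i=P_1X_i .
\]
Then $R_i\pi_\gamma=\pi_{A\gamma}R_i$, which is the commutation relation of a
Ruelle operator, and $\|R_i\|\le q$. By \eqref{damping} we have $S^*X_i=X_iR_i$,
and so $X_i=C_i+SX_iR_i$. Put $R_z=(1-z)R_0+zR_1$ and $C_z=(1-z)C_0+zC_1$, and
let
\[
X_z=\sum_{j\ge0}S^jC_zR_z^j .
\]
This agrees with the previous definition for $z=0,1$. The series converges in
norm, uniformly on a complex neighborhood of $[0,1]$, and each term is a
polynomial in $z$ whose coefficients commute with $\pi$. Hence
$z\mapsto X_z(\omega)$ is holomorphic for almost every $\omega$. Since
$S^*C_z=0$, we have $S^*X_z=X_zR_z$. Therefore
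$V_z=U\oplus\overline{\ran X_z}$ is refinable, and clearly $m_{V_z}\le n+m_U$.

For almost every $\omega$, the rank of $X_z(\omega)$ is at least that of
$X_1(\omega)$ for all but finitely many $z\in[0,1]$. The latter rank is
$m_{V^1\ominus U}(\omega)$. By Fubini's Theorem, for almost every $z\in[0,1]$ we
have $m_{V_z}\ge m_{V^1}\ge n$ almost everywhere.

Finally, $X_0J_0=W_q$ on $V^0\ominus U$. So every unit vector of $V^0(\omega)$ is
within
\[
\theta(\omega)=\|X_z-X_0\|+\|(I-W_q)(\omega)P_{V^0}(\omega)\|
\]
of $V_z(\omega)$. Equivalently, every unit vector $g\perp V_z(\omega)$ has
$\|P_{V^0}(\omega)g\|\le\theta(\omega)$. Outside the exceptional set for $V^0$,
this gives $K(\omega)[g]\le\eta/2+2\|K\|\theta(\omega)$. The fibers of $V^0$ are
finite dimensional, so the second term of $\theta$ tends to $0$ a.e.\ as $q\to1$.
Choose $q$ near $1$, and then an admissible $z$ near $0$, so that
$2\|K\|\theta\le\eta/2$ outside a set of measure less than $\kappa/2$. Then
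$V=V_z$ has the required properties.
\end{proof}

Recall the shorted operator of Krein and of Anderson and Trapp \cite{AT}. If $X$
is positive and invertible and $V$ is a closed subspace, then $X_V$ is defined by
\[
X_V[f]=\min_{g\perp V}X[f+g].
\]
It vanishes on $V^\perp$. On $V$ it is the Schur complement of the $V^\perp$
block of $X$, which is the inverse of the compression of $X^{-1}$ to $V$. It
increases with $X$ and with $V$, and $X_V\le P_VXP_V$.

\begin{theorem}\label{stability}
Let $0<\varepsilon<1$, and let $\{\psi_1,\dots,\psi_L\}\subset L^2(\R^d)$ be a
frame wavelet with bounds $1-\varepsilon$ and $1$. Then there is a Parseval
wavelet $\{\psi'_1,\dots,\psi'_{2L+1}\}$ such that
\[
\|\psi'_l-\psi_l\|\le7\varepsilon^{1/2}\quad(l\le L),\qquad
\|\psi'_l\|\le3\varepsilon^{1/4}\quad(l>L).
\]
\end{theorem}

\begin{proof}
Put $\Theta=I-\Lambda$ and $\lambda=2\sqrt\varepsilon$. Then $0\le\Theta\le I$,
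$\beta(\Theta)=\Theta+T$, and $\beta^j(\Theta)\to I$ strongly as $j\to\infty$.
Take $\Omega$ so small that the integer translates of $B\Omega$ are disjoint, so
that $\Ll m_U\le1$. Proposition \ref{finite} applies to
$K=\Theta-2\varepsilon=(1-2\varepsilon)-\Lambda$. Let $V$ be given by Proposition
\ref{pointwise} for this $K$, with $\eta=2\varepsilon$ and a small $\kappa>0$.
The space $\mathcal W=\delta V\ominus V$ has multiplicity function
\begin{equation}\label{count}
\Ll m_V-m_V\le\Ll n_K-n_K+\Ll m_U\le L+1 .
\end{equation}
Outside a set of measure at most $(N+1)\kappa$ we have
\begin{equation}\label{good}
\Theta(\omega)\le\lambda^2\ \text{ on }V(\omega)^\perp,\qquad
(\Theta+T)(\omega)\le\lambda^2\ \text{ on }(\delta V)(\omega)^\perp .
\end{equation}

Let $X=\Theta+\lambda$ and $D=X_V/(1+\lambda)$. Since
$\beta(X_V)=(X+T)_{\delta V}$, the operator $D$ is refinable. Since
$0\le D\le P_V$, statement \eqref{trivial} shows that $\beta^j(D)\to0$ strongly
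as $j\to-\infty$. For $j\ge0$, write $\Pi_j=P_{\delta^jV}$. Then
\[
\beta^j(X_V)=\big(\Pi_j\,\beta^j(X)^{-1}\Pi_j+I-\Pi_j\big)^{-1}-(I-\Pi_j).
\]
As $j\to\infty$ we have $\Pi_j\ge P_j\uparrow I$, so the operators being inverted
converge strongly to $(1+\lambda)^{-1}$. They are also bounded below by this
number. Hence $\beta^j(D)\to I$ strongly. The positive operator $T'=\beta(D)-D$
therefore satisfies
\[
\sum_{j\in\Z}\beta^j(T')=I .
\]
It follows that the columns of any measurable factorization
$T'(\omega)=\Psi'(\omega)\Psi'(\omega)^*$ are the fibers of a Parseval wavelet.

We construct such a factorization, suppressing $\omega$. Write $X=(X_{ik})$ and
$\Psi=\Psi_1+\Psi_2$ with respect to $\delta V\oplus(\delta V)^\perp$, and put
$\widetilde X=X_{\delta V}$ and $Y_0=\Psi_1-X_{12}X_{22}^{-1}\Psi_2$. For
$f\in\delta V$ and $g=h-X_{22}^{-1}X_{21}f$ with $h\perp\delta V$, we have
\[
(X+T)[f+g]=\widetilde X[f]+X_{22}[h]+\|Y_0^*f+\Psi_2^*h\|^2 .
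\]
Minimizing over $h$ gives
\[
(X+T)_{\delta V}=\widetilde X+YY^*,\qquad
Y=Y_0\big(I+\Psi_2^*X_{22}^{-1}\Psi_2\big)^{-1/2}.
\]
Next, $X_V$ is the Schur complement of the $\mathcal W$ block of $\widetilde X$.
By \eqref{count} there is a measurable field of partial isometries $J$ from
$\C^{L+1}$ onto $\mathcal W$, and then
\[
\widetilde X=X_V+Y'Y'^*,\qquad
Y'=\widetilde X\,\big(P_{\mathcal W}\widetilde X|_{\mathcal W}\big)^{-1/2}J .
\]
So we may take $\Psi'=(1+\lambda)^{-1/2}(Y,\ Y')$, which has $2L+1$ columns.

Suppose that \eqref{good} holds at $\omega$. Then $\|\Psi_2\|\le\lambda$ and
$\Theta_{22}\le\lambda^2$, so $\|X_{12}\|=\|\Theta_{12}\|\le\lambda$. Also
$\|X_{22}^{-1}\|\le1/\lambda$ and $\|\Psi\|\le1$. Hence
$\|Y_0-\Psi\|\le2\lambda$, and the matrix
$(1+\lambda)^{-1/2}(I+\Psi_2^*X_{22}^{-1}\Psi_2)^{-1/2}$ lies between
$(1+\lambda)^{-1}$ and $1$. Therefore
\[
\|(1+\lambda)^{-1/2}Y-\Psi\|\le3\lambda=6\varepsilon^{1/2}.
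\]
Further, $\widetilde X=\lambda P_{\delta V}+\widetilde\Theta$, where
$0\le\widetilde\Theta\le P_{\delta V}\Theta P_{\delta V}$. For a unit vector
$w\in\mathcal W$ we have
$\|\widetilde\Theta w\|^2\le\widetilde\Theta[w]\le\lambda^2$, so
$\|\widetilde Xw\|\le2\lambda$. Since $\widetilde X\ge\lambda$ on $\mathcal W$,
\[
\|Y'\|\le2\sqrt\lambda=2\sqrt2\,\varepsilon^{1/4}.
\]
On the remaining set, of measure at most $(N+1)\kappa$, both $\Psi(\omega)$ and
$\Psi'(\omega)$ are contractions. Integrating over $\omega$ and taking $\kappa$
small completes the proof.
\end{proof}

\begin{remark}
The normalization of the frame bounds in Theorem \ref{stability} matters. Frame
wavelets whose bounds have ratio close to $1$ are dense in $L^2(\R)$, while tight
frame wavelets are not; see \cite[Section 2.4]{BRopen}. For a frame with upper
bound $b$, the estimates of the theorem are multiplied by $\sqrt b$.
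\end{remark}

We close by comparing these results with earlier ones, and by recording what they
leave open. In \cite{BR05}, \cite{Bow} and \cite{BFMP}, a refinable space of
finite multiplicity is the hypothesis. Theorem \ref{frames} supplies such a space
for every frame wavelet. It also turns the formula $\int m=L/(N-1)$ for
orthonormal wavelets into an inequality for frames, with Riesz bases as the case
of equality. We have not shown that one can take $t=a$ in Theorem \ref{frames}.
Nor do we know whether the $L+1$ additional generators in Theorem \ref{stability}
can be dispensed with, or whether its exponents are the best possible.

\begin{thebibliography}{99}

\bibitem{AAK} V. M. Adamyan, D. Z. Arov and M. G. Krein, Analytic properties of
Schmidt pairs for a Hankel operator and the generalized Schur--Takagi problem,
\emph{Math. USSR-Sb.} {\bf15} (1971), 31--73.

\bibitem{AT} W. N. Anderson and G. E. Trapp, Shorted operators II, \emph{SIAM J.
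Appl. Math.} {\bf28} (1975), 60--71.

\bibitem{Arv} W. Arveson, Notes on extensions of $C^*$-algebras, \emph{Duke Math.
J.} {\bf44} (1977), 329--355.

\bibitem{BFMP} L. W. Baggett, V. Furst, K. D. Merrill and J. A. Packer,
Generalized filters, the low-pass condition, and connections to multiresolution
analyses, \emph{J. Funct. Anal.} {\bf257} (2009), 2760--2779; arXiv:0812.2042.

\bibitem{BMM} L. W. Baggett, H. A. Medina and K. D. Merrill, Generalized
multi-resolution analyses and a construction procedure for all wavelet sets in
$\R^n$, \emph{J. Fourier Anal. Appl.} {\bf5} (1999), 563--573.

\bibitem{BCH} A. Benavente, O. Christensen, M. Hasannasab, H. O. Kim, R. Y. Kim
and F. D. Kovac, Approximately dual pairs of wavelet frames, arXiv:2107.03938.

\bibitem{Bow00} M. Bownik, The structure of shift-invariant subspaces of
$L^2(\R^n)$, \emph{J. Funct. Anal.} {\bf177} (2000), 282--309.

\bibitem{Bow03} M. Bownik, Riesz wavelets and generalized multiresolution
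analyses, \emph{Appl. Comput. Harmon. Anal.} {\bf14} (2003), 181--194.

\bibitem{Bow08} M. Bownik, Baggett's problem for frame wavelets, in
\emph{Representations, Wavelets, and Frames}, Birkh\"auser, 2008, 153--173.

\bibitem{Bow} M. Bownik, Intersection of dilates of shift-invariant spaces,
\emph{Proc. Amer. Math. Soc.} {\bf137} (2009), 563--572.

\bibitem{BR05} M. Bownik and Z. Rzeszotnik, On the existence of multiresolution
analysis for framelets, \emph{Math. Ann.} {\bf332} (2005), 705--720.

\bibitem{BRopen} M. Bownik and Z. Rzeszotnik, Open problems in wavelet theory,
arXiv:1905.08230.

\bibitem{BRS} M. Bownik, Z. Rzeszotnik and D. Speegle, A characterization of
dimension functions of wavelets, \emph{Appl. Comput. Harmon. Anal.} {\bf10}
(2001), 71--92.

\bibitem{CSS} C. K. Chui, X. Shi and J. St\"ockler, Affine frames, quasi-affine
frames, and their duals, \emph{Adv. Comput. Math.} {\bf8} (1998), 1--17.

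\bibitem{Dai} X. Dai, The answer to Baggett's problem is affirmative,
arXiv:2210.01030.

\bibitem{Da} I. Daubechies, \emph{Ten Lectures on Wavelets}, SIAM, 1992.

\bibitem{Han} B. Han, Homogeneous wavelets and framelets with the refinable
structure, \emph{Sci. China Math.} {\bf60} (2017), 2173--2198; arXiv:1707.01453.

\bibitem{KKL} H. O. Kim, R. Y. Kim and J. K. Lim, Characterizations of
biorthogonal wavelets which are associated with biorthogonal multiresolution
analyses, \emph{Appl. Comput. Harmon. Anal.} {\bf11} (2001), 263--272.

\bibitem{RS} A. Ron and Z. Shen, Affine systems in $L_2(\R^d)$: the analysis of
the analysis operator, \emph{J. Funct. Anal.} {\bf148} (1997), 408--447.

\bibitem{TV} S. Treil and A. Volberg, A fixed point approach to Nehari's problem
and its applications, \emph{Oper. Theory Adv. Appl.} {\bf71} (1994), 165--186.

\end{thebibliography}
\end{document}
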